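\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prp}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dtr}{d_{\rm tr}}
\newcommand{\dopt}{d_{\rm opt}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ \ }
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{The Largest Possible Improvement in Chi-squared Prediction and Variance Estimation from a Normal Observation with Unknown Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A normal vector with unknown mean can be used to improve on the best equivariant predictive density of a Chi-squared variable and on the best equivariant estimator of a variance. The known improvements are concentrated near a target chosen in advance. We determine how large the improvement can be and show that, in high dimension, no target is needed. In every dimension and at every parameter point, the risk of a minimax procedure is at least a constant $\kappa$ defined by a one-parameter problem. Conversely, there are admissible and exactly minimax procedures whose risk tends to $\kappa$, as the dimension grows, whenever the limiting empirical distribution of the standardized means has no normal factor. This covers bounded means of any size and sparse means with arbitrary nonzero entries. For random means, all attainable limiting risks are characterized. The largest relative gain lies between $50$ and $59$ percent for estimation in the limit of many degrees of freedom, and it tends to $100$ percent for prediction of a large future sample. Exact minimaxity is obtained from the Gaussian isoperimetric inequality.
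\end{abstract}

\section{Introduction}
Let $X$, $V$, and $W$ be independent, with
\[
X\sim {\rm N}_p(\mu,\sigma^2I_p),\qquad V\sim\sigma^2\chi^2(n_1),\qquad W\sim\sigma^2\chi^2(n_2).
\]
Here $p\in\mathbb N$ and $n_1,n_2>0$ are known, $\mu\in\R^p$ and $\sigma>0$ are unknown, and only $(X,V)$ is observed. In a linear model, $X$ represents the fitted effects and $V$ the residual sum of squares. We treat two problems together.
\begin{itemize}
\item[(P)] The density $q_\sigma$ of $W$ is estimated by a density $\delta(\cdot;X,V)$, with Kullback--Leibler risk $R((\mu,\sigma),\delta)=E[\log\{q_\sigma(W)/\delta(W;X,V)\}]$.
\item[(E)] The variance is estimated by $\delta(X,V)\ge0$, with risk $R((\mu,\sigma),\delta)=E[\lambda(\delta/\sigma^2)]$. Here $\lambda$ is either the entropy loss $y-\log y-1$ or the quadratic loss $(y-1)^2$.
\end{itemize}
The best equivariant procedures ignore $X$. They are
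\[
d_0(w;v)=\frac{v^{n_1/2}w^{n_2/2-1}}{B(n_1/2,n_2/2)(v+w)^{(n_1+n_2)/2}}\quad\text{in (P)},\qquad d_0(v)=cv\quad\text{in (E)},
\]
with $c=1/n_1$ for entropy loss and $c=1/(n_1+2)$ for quadratic loss. Their constant risk $r_0$ is the minimax value (Kiefer (1957), Liang and Barron (2004)). Thus a procedure is minimax if and only if its risk nowhere exceeds $r_0$.

Stein (1964) found that $d_0$ can be dominated in (E) by using $X$, and Hamura and Kubokawa (2020) gave Bayesian predictive densities that dominate it in (P). These procedures depend on $X$ through $\|X\|$, and their gain fades as $\|\mu\|/\sigma$ grows. This leaves two questions. The first, asked by Rukhin (1987), is how much a minimax procedure can gain. The second is whether a substantial gain requires $\mu$ to be near a target that the statistician has guessed beforehand.

We answer both in Theorem \ref{thm:main}. Over all dimensions, parameter points, and minimax procedures, the infimum of the risk is a constant $\kappa$ that is determined by $V$ and a known upper bound on $\sigma$. Moreover, a single sequence of admissible minimax procedures approaches $\kappa$ simultaneously at generic configurations of the means, including ones very far from the origin. The only obstruction is a normal factor in the distribution of the means, which cannot be told apart from noise. Theorem \ref{thm:profile} gives its exact cost.

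The main difficulty is that minimaxity must hold exactly. An upper bound for $\sigma$ computed from $X$ occasionally fails. The resulting loss has to be repaid at every $\mu$, including those where the bound is almost never useful. Theorem \ref{thm:iso} shows that this happens for every bound with a small Lipschitz constant whose median is at least $\sigma$. It also yields an explicit minimax variance estimator that adapts to an arbitrary family of submodels (Theorem \ref{thm:models}).

Stein's result was developed by Brewster and Zidek (1974), Strawderman (1974), Kubokawa (1994), Maruyama and Strawderman (2006), and recently Maruyama (2026); see Maatta and Casella (1990) for a review. The estimators in these papers are functions of $V$ and $\|X\|$. Gelfand and Dey (1988) allowed a nested sequence of subspaces. Rukhin (1987) found gains of only a few percent for $p=1$. Rukhin (1992) related the asymptotic risk of variance estimators to the estimation of a positive normal mean, which anticipates the one-sided problem used here. Prediction with a restricted gamma scale was studied by L'Moudden, Marchand, Kortbi and Strawderman (2017). Estimation of the largest normal factor of a distribution was studied by Matias (2002) and, using the neighborhood method of Donoho (1988), by Kim and Sen (2026). Our bound for $\sigma$ is a Lipschitz variant of that method. Those papers concern consistency and rates rather than dominance.

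\section{Procedures Based on an Upper Bound}
A procedure that depends only on $V$ is called a \emph{rule}, and the risk of a rule $d$ at $\sigma=s$ is written $r(s,d)$. We first suppose that $\sigma\le1$ is known, and put
\begin{equation}\label{eq:kappa}
\D=\{d: r(s,d)\le r_0\text{ for all }0<s\le1\},\qquad \kappa=\inf_{d\in\D}r(1,d).
\end{equation}
This is a restricted Bayes problem in the sense of Hodges and Lehmann (1952). The constant $\kappa$ depends on the loss and the degrees of freedom, but not on $p$.

We need one rule that is strictly better than $d_0$ on all of $(0,1]$. In (E), let $\dtr(v)=\min(cv,1)$. In (P), let
\[
\dtr(w;v)=E[\,q_{\min(\sigma,1)}(w)\mid V=v\,],
\]
where the expectation is over the posterior for the unrestricted prior $d\sigma/\sigma$. The posterior mass above $1$ is thus moved to $1$, as in the projected posteriors of Dunson and Neelon (2003).

\begin{prp}\label{prp:tr}
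We have $r(s,\dtr)<r_0$ for all $0<s\le1$. In {\rm(P)}, we also have $r(1,\dtr)\le1$.
\end{prp}

\begin{prp}\label{prp:opt}
The infimum in \eqref{eq:kappa} is attained by an almost everywhere unique rule $\dopt$, and $0<\kappa<r_0$.
\end{prp}

Now let the bound depend on $X$. For a positive statistic $T=T(X)$ and a rule $d$, define
\[
d^T=T^{-2}d(w/T^2;V/T^2)\quad\text{in (P)},\qquad d^T=T^2d(V/T^2)\quad\text{in (E)}.
\]
Since $X$ is independent of $(V,W)$,
\begin{equation}\label{eq:risk}
R((\mu,\sigma),d^T)=E[r(\sigma/T,d)].
\end{equation}
We call $T\colon\R^p\to[0,\infty)$ an \emph{$L$-bound} if it is $L$-Lipschitz for the Euclidean norm, is positive almost everywhere, and satisfies
\[
P_{\mu,\sigma}(T(X)<\sigma)\le1/2\qquad\text{for all }(\mu,\sigma).
\]
For example, $\|X\|$ divided by the square root of the median of $\chi^2(p)$ is an $L$-bound with $L\sim p^{-1/2}$. It is informative only when $\mu$ is small.

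To describe a better bound, let $G_{\mu/\sigma}$ be the empirical distribution of $\mu_1/\sigma,\dots,\mu_p/\sigma$. For a nonzero subprobability measure $G$ on $\R$, let
\[
\gamma(G)=\sup\{g\ge0: G=H*{\rm N}(0,g)\text{ for some measure }H\}.
\]
This is finite, as one sees from the Fourier transform near zero. If $\gamma(G)>0$, then $G$ has an everywhere positive density. Hence $\gamma(G)=0$ whenever $G$ has an atom or its support is not all of $\R$. Since $\gamma$ is weakly upper semicontinuous on probability measures (see Kim and Sen (2026, Section 2)), the condition $\gamma(G)=0$ holds on a dense $G_\delta$ set of them.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Put
\begin{align}
D(x,\tau)&=\inf_H\Big\|\frac1p\sum_{i=1}^p\phi(\cdot-x_i/\tau)-H*\phi*\phi\Big\|_{L^2(\R)},\notag\\
T_p(x)&=\sup_{\tau>0}\ \tau\{1+p^{-1/4}-p^{1/4}D(x,\tau)\},\label{eq:T}
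\end{align}
where $H$ ranges over subprobability measures. Thus $D(x,\tau)$ measures how far the data are from a normal location mixture with variance $\tau^2$.

\begin{prp}\label{prp:T}
\begin{itemize}
\item[\rm(i)] For all sufficiently large $p$, $T_p$ is a $p^{-1/4}$-bound.
\item[\rm(ii)] If $G_{\mu/\sigma}\to G\ne0$ vaguely along a sequence of parameter points with $p\to\infty$, then $T_p/\sigma\le\sqrt{1+\gamma(G)}+o_P(1)$.
\item[\rm(iii)] If the $\mu_i/\sigma$ are drawn independently from a probability distribution $G$, then $T_p/\sigma\to\sqrt{1+\gamma(G)}$ in probability.
\end{itemize}
\end{prp}

\section{Dominance Conditions and Optimality}
We begin with a finite-sample dominance condition. For a rule $d$, $y\ge0$, and $Z\sim{\rm N}(0,1)$, let
\[
h(y,d)=\sup\{r(1/t,d): 0<t\le1,\ t\ge1-y\},\qquad \bar r(L,d)=E[h(L|Z|,d)].
\]
These quantities involve neither $\mu$ nor $p$.

\begin{thm}\label{thm:iso}
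For every $L$-bound $T$, every rule $d$, and every $(\mu,\sigma)$,
\begin{equation}\label{eq:iso}
R((\mu,\sigma),d^T)\le P(T<\sigma)\,\bar r(L,d)+E[r(\sigma/T,d)1(T\ge\sigma)].
\end{equation}
In particular, $d^T$ is minimax if $d\in\D$ and $\bar r(L,d)\le r_0$. If in addition $r(\cdot,d)<r_0$ on $(0,1]$, the risk of $d^T$ is less than $r_0$ everywhere.
\end{thm}

By Lemma \ref{lem:reg}, the conditions hold for $d=(\dtr+d_0)/2$ once $L$ is small enough. The same lemma shows that every $d\in\D$ can be made to satisfy them at an arbitrarily small cost. This leads to our main result. In it and in Theorem \ref{thm:profile}, the degrees of freedom are fixed.

\begin{thm}\label{thm:main}
The following hold in both {\rm(P)} and {\rm(E)}.
\begin{itemize}
\item[\rm(i)] For every $p$, every minimax procedure $\delta$, and every $(\mu,\sigma)$, we have $R((\mu,\sigma),\delta)\ge\kappa$.
\item[\rm(ii)] There are procedures $\delta_p$, admissible and minimax for every $p$, such that
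\[
R((\mu,\sigma),\delta_p)\to\kappa
\]
along every sequence of parameter points with $p\to\infty$ for which $G_{\mu/\sigma}$ converges vaguely to a nonzero $G$ with $\gamma(G)=0$.
\end{itemize}
\end{thm}

Vague convergence allows part of the means to escape to infinity. The theorem also implies uniform convergence over large sets.

\begin{cor}\label{cor:classes}
Fix $A>0$ and $0<a<1$. The risk of $\delta_p$ converges to $\kappa$ uniformly over each of the following sets, although $\delta_p$ depends on neither $A$ nor $a$:
\begin{itemize}
\item[\rm(i)] $\max_i|\mu_i|\le A\sigma$;
\item[\rm(ii)] at least $ap$ of the $\mu_i$ are zero, and the others are arbitrary;
\item[\rm(iii)] all the $\mu_i$ are nonnegative, and at least $ap$ of them are at most $A\sigma$.
\end{itemize}
\end{cor}

We next allow a normal factor. Let $B(G,\sigma,\delta)$ be the average of $R((\mu,\sigma),\delta)$ when the $\mu_i/\sigma$ are drawn independently from $G$. A function $\Psi$ on $[0,\infty)$ is called \emph{attainable} if some sequence of minimax procedures $\delta_p$ satisfies
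\[
\limsup_{p\to\infty}B(G,\sigma,\delta_p)\le\Psi(\gamma(G))
\]
for all probability distributions $G$ and all $\sigma>0$.

\begin{thm}\label{thm:profile}
A function $\Psi$ is attainable if and only if there is $d\in\D$ with
\[
r((1+g)^{-1/2},d)\le\Psi(g)\qquad\text{for all }g\ge0.
\]
In that case the procedures can be taken to be admissible.
\end{thm}

In high dimension, then, observing $X$ is worth exactly as much as being told that the variance is at most $\sigma^2\{1+\gamma(G)\}$. By the uniqueness of $\dopt$, the function $r((1+g)^{-1/2},\dopt)$ is the smallest attainable $\Psi$ with $\Psi(0)=\kappa$.

Theorem \ref{thm:iso} also gives explicit guarantees when $n_1$ is large. Let $A_1,A_2,\dots$ be affine subspaces of $\R^p$ with dimensions $m_j$, and let $\ell_j\ge0$ be weights with $\sum_je^{-\ell_j}\le1$, as in Birg\'e and Massart (2001). Put
\[
\nu_j=p-9\sqrt p-3(m_j+\ell_j),\qquad J=\{j:\nu_j\ge p/2\},
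\]
assume that $J$ is nonempty, and define
\[
\hat\sigma^2=\max\Big[\frac V{2n_1},\ \min\Big\{\frac V{n_1},\ \min_{j\in J}\frac{\dist^2(X,A_j)}{\nu_j}\Big\}\Big].
\]

\begin{thm}\label{thm:models}
Consider {\rm(E)} with entropy loss and $n_1\ge1$. There are an absolute constant $C$ and numbers $\rho(n_1)<1$, with $\rho(n_1)\to1/2$ as $n_1\to\infty$, such that the following holds when $p\ge Cn_1$. For every $(\mu,\sigma)$, we have $R((\mu,\sigma),\hat\sigma^2)<r_0$ and
\[
\frac{R((\mu,\sigma),\hat\sigma^2)}{r_0}\le\rho(n_1)+\frac{C\sqrt{n_1}}p\min_{j\in J}\Big\{\frac{\dist^2(\mu,A_j)}{\sigma^2}+m_j+\ell_j+\sqrt p\Big\}.
\]
\end{thm}

This is a counterpart for the variance of the multiple shrinkage estimators of George (1986). For example, take all coordinate subspaces, with $\ell_j=m_j+1+\log\binom p{m_j}$. If $n_1\to\infty$, $n_1=o(p)$, and $k\log(ep/k)=o(p/\sqrt{n_1})$, the risk is at most $(1/2+o(1))r_0$ at all vectors with $k$ nonzero entries. In a regression with a design of rank $p$, submodels correspond to subspaces, so no further condition on the design is needed.

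\section{Size of the Improvement}
By Theorem \ref{thm:main}, the supremum of the relative gain over all dimensions is $1-\kappa/r_0$. Its size is quite different in the two problems.

\begin{prp}\label{prp:size}
\begin{itemize}
\item[\rm(i)] In {\rm(E)}, $\kappa<r(1,\dtr)$ for every $n_1$, and
\[
0.41\le\liminf_{n_1\to\infty}\kappa/r_0\le\limsup_{n_1\to\infty}\kappa/r_0\le0.5.
\]
\item[\rm(ii)] In {\rm(P)}, $\kappa\le1$ for all $n_1,n_2$, whereas $r_0=\frac12\log n_2+O(1)$ as $n_2\to\infty$ with $n_1$ fixed. Hence $\kappa/r_0\to0$.
\end{itemize}
\end{prp}

At $(\mu,\sigma)=(0,1)$, Stein's truncated estimator converges to $\dtr(V)$ as $p\to\infty$. By part (i) and Fatou's lemma, its limiting risk there exceeds $\kappa$. Thus the procedures of Theorem \ref{thm:main} eventually do better, uniformly over the sets in Corollary \ref{cor:classes}, than Stein's estimator does at its own target.

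Some limitations should be noted. We have no closed form for $\kappa$, and we do not identify the best risk for a fixed $p$. The last step of the construction, which secures admissibility, is an existence argument. Finally, Theorem \ref{thm:main} gives no rate. Its convergence should be expected to be slow, since $\gamma(G)$ can in general be estimated only at a logarithmic rate (Kim and Sen (2026)).

\section{Appendix}
Section \ref{sec:lemmas} collects five lemmas, and Section \ref{sec:proofs} proves the results stated above. We use throughout that the losses are strictly convex in the action and that the sampling distributions are mutually absolutely continuous. By convexity, randomized procedures need not be considered.

\subsection{Lemmas}\label{sec:lemmas}

\begin{lem}\label{lem:compact}
Write $\theta=(\mu,\sigma)$ and $\theta_0=(0,1)$.
\begin{itemize}
\item[\rm(i)] If $\sup_kR(\theta_0,\delta_k)<\infty$, there is a procedure $\delta$ with $R(\theta,\delta)\le\limsup_kR(\theta,\delta_k)$ for all $\theta$.
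\item[\rm(ii)] Let $b$ be a $[0,\infty]$-valued function with $b(\theta_0)<\infty$. If $\{\delta:R(\cdot,\delta)\le b\}$ is nonempty, it contains an almost everywhere unique minimizer of $R(\theta_0,\cdot)$, and this minimizer is admissible.
\end{itemize}
The same statements hold for rules in the model where only $V$ is observed.
\end{lem}

\pf{Proof} By the theorem of Koml\'os (1967), an $L^1$-bounded sequence of random variables has a subsequence whose Ces\`aro means converge almost surely to an integrable limit. Omitting finitely many terms does not change the limit. In (E), apply this under $\theta_0$ to $\delta_k$, which is $L^1$-bounded because $y\le C\{1+\lambda(y)\}$ for a constant $C$. Convexity and Fatou's lemma give (i).

In (P), apply the theorem to $\delta_k(W;X,V)/q_1(W)$, which has mean one. Write the loss of an action $q$ as $\int\{q_\sigma\log(q_\sigma/q)-q_\sigma+q\}\,dw$. The integrand is nonnegative and convex in $q$, so the same argument bounds the risk of the limit. This limit has total mass $m\le1$ by Fatou's lemma, and $m>0$ almost everywhere because its risk at $\theta_0$ is finite. Dividing it by $m$ lowers the loss by $m-1-\log m\ge0$. This proves (i).

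For (ii), apply (i) to a minimizing sequence. Uniqueness follows from strict convexity. Any procedure at least as good as the minimizer is also a minimizer, and so coincides with it. \qed

\begin{lem}\label{lem:cont}
If $r(1,d)<\infty$, then $r(\cdot,d)$ is finite and continuous on $(0,1]$.
\end{lem}

\pf{Proof} For $s\in[s_0,1]$, the density of $(V,W)$ under $s$ is at most $s_0^{-(n_1+n_2)}$ times its density under $1$. For a constant $C$ depending on $s_0$, we have $\lambda(d/s^2)\le C\{1+\lambda(d)\}$ in (E), and
\[
|\log\{q_s(W)/d\}|\le|\log\{q_1(W)/d\}|+C(1+W)
\]
in (P). The right-hand sides are integrable under $s=1$, so dominated convergence applies. \qed

\begin{lem}\label{lem:reg}
Let $d\in\D$ and $0<\ep\le1/2$. In {\rm(E)}, first replace $d$ by $\min(d,1)$, which does not increase its risk on $(0,1]$. Put $d_{[\ep]}=(1-2\ep)d+\ep\dtr+\ep d_0$. Then
\[
r(s,d_{[\ep]})<r_0\quad\text{and}\quad r(s,d_{[\ep]})\le r(s,d)+2\ep r_0\qquad\text{for }0<s\le1,
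\]
and $\bar r(L,d_{[\ep]})\to r(1,d_{[\ep]})$ as $L\to0$.
\end{lem}

\pf{Proof} The inequalities follow from convexity and Proposition \ref{prp:tr}. For the limit, it suffices to show that $r(\cdot,d_{[\ep]})$ is bounded on $[1,\infty)$ and upper semicontinuous at $1$. Indeed, $h(y,d_{[\ep]})$ is then bounded and tends to $r(1,d_{[\ep]})$ as $y\to0$.

In (P), let $\xi=\log\{d_{[\ep]}/(\ep d_0)\}\ge0$. Then
\[
r(s,d_{[\ep]})=r_0+\log(1/\ep)-E_s[\xi],
\]
and $E_s[\xi]$ is lower semicontinuous in $s$ by Fatou's lemma.

In (E), we have $\ep cv\le d_{[\ep]}(v)\le1+cv$. For $s\ge1$, the loss is therefore at most $\lambda(\ep cV/s^2)+\lambda(1+cV/s^2)$, whose mean is finite and free of $s$. For $s\in[1,2]$, the product of the loss and the density of $V$ is at most a constant times $(1+v^2+|\log v|)v^{n_1/2-1}e^{-v/8}$. Hence the risk is continuous there. \qed

\begin{lem}\label{lem:iso}
Let $S$ be an $L$-Lipschitz function of a standard normal vector, and suppose that $0<P(S<1)\le1/2$. Then
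\[
P(1-S>y\mid S<1)\le P(L|Z|>y)\qquad\text{for all }y>0.
\]
\end{lem}

\pf{Proof} The Gaussian isoperimetric inequality (Borell (1975), Sudakov and Tsirelson (1978)) states that the $t$-neighborhood of a Borel set of standard normal measure $\Phi(z)$ has measure at least $\Phi(z+t)$. The $(y/L)$-neighborhood of $\{S<1-y\}$ is contained in $\{S<1\}$. Writing $P(S<1)=\Phi(z)$ with $z\le0$, we obtain $P(S<1-y)\le\Phi(z-y/L)$. Since $\Phi$ is log-concave, $\Phi(z-y/L)/\Phi(z)$ is nondecreasing in $z$. It is therefore at most $2\Phi(-y/L)$. \qed

\begin{lem}\label{lem:reduce}
Let $\delta$ be minimax, let $\mu_0\in\R^p$, and let $d$ be the rule obtained by averaging $\delta$ over $X\sim{\rm N}_p(\mu_0,I_p)$. For $0<s\le1$,
\[
r(s,d)\le E[R((\mu,s),\delta)],\qquad\text{where }\mu\sim{\rm N}_p(\mu_0,(1-s^2)I_p).
\]
In particular, $d\in\D$ and $r(1,d)\le R((\mu_0,1),\delta)$.
\end{lem}

\pf{Proof} We use the standard confounding of a normal prior with noise. Under $\sigma=s$ and the stated prior, $X$ has distribution ${\rm N}_p(\mu_0,I_p)$ and is independent of $(V,W)$. The loss does not involve $\mu$, so the result follows from Jensen's inequality. \qed

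\subsection{Proofs}\label{sec:proofs}

\pf{Proof of Proposition \ref{prp:tr}} In (E), truncation at $1$ strictly reduces the loss on $\{cV>1\}$ and changes nothing elsewhere.

In (P), let $f_n$ and $F_n$ be the density and distribution function of $\chi^2(n)$. Put $N=n_1+n_2$, $u=v+w$, and $\eta=\sigma^{-2}$. The posterior density of $\eta$ given $V=v$ is $vf_{n_1}(v\eta)$, and Bayes' formula gives
\begin{equation}\label{eq:bayes}
q_\sigma(w)\,vf_{n_1}(v\eta)=d_0(w;v)\,uf_N(u\eta).
\end{equation}
Thus $\dtr/d_0$ is the mean of $q_{\min(\sigma,1)}(w)/q_\sigma(w)$ under the density $uf_N(u\eta)$. By Jensen's inequality,
\[
\log\frac{\dtr(w;v)}{d_0(w;v)}\ge\frac12\int_0^1\Big\{n_2\log\frac1\eta-w(1-\eta)\Big\}uf_N(u\eta)\,d\eta.
\]
Let $U=V+W\sim s^2\chi^2(N)$, and let $U'\sim\chi^2(N)$ be independent of it. Since $E[W\mid U]=n_2U/N$, the substitution $\eta=U'/U$ yields
\[
r_0-r(s,\dtr)\ge\frac{n_2}2E\Big[\Big\{\log\frac U{U'}-\frac{U-U'}N\Big\}1(U>U')\Big].
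\]
Write $U=s^2\beta S$ and $U'=(1-\beta)S$, where $\beta\sim{\rm Beta}(N/2,N/2)$ and $S\sim\chi^2(2N)$ are independent. With $a=s^2\beta$ and $b=1-\beta$, the last expectation equals
\[
E[\{\log(a/b)-2(a-b)\}1(a>b)].
\]
It is positive, because $a+b\le1$ and $\log(a/b)>2(a-b)/(a+b)$ for $a>b$.

Finally, the posterior probability of $\sigma>1$ is $F_{n_1}(v)$, so $\dtr(w;v)\ge F_{n_1}(v)q_1(w)$. Hence $r(1,\dtr)\le-E_1[\log F_{n_1}(V)]=1$. \qed

\pf{Proof of Proposition \ref{prp:opt}} Existence and uniqueness follow from Lemma \ref{lem:compact}, and $\kappa<r_0$ follows from Proposition \ref{prp:tr}. If $\kappa=0$, then $\dopt$ equals $q_1$ in (P) or $1$ in (E) almost everywhere. The risk of this rule is unbounded as $s\to0$, a contradiction. \qed

\pf{Proof of Proposition \ref{prp:T}} Write $k_{x,\tau}=p^{-1}\sum_i\phi(\cdot-x_i/\tau)$.

For (i), note that $\|\phi'\|_2\le1$. Hence
\[
\tau|D(x,\tau)-D(x',\tau)|\le\frac1p\sum_i|x_i-x_i'|\le p^{-1/2}\|x-x'\|,
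\]
and each function in the supremum \eqref{eq:T} is $p^{-1/4}$-Lipschitz. The Fourier transform of $H*\phi*\phi$ has modulus at most $e^{-t^2}$, while that of $\phi$ is $e^{-t^2/2}$. Therefore $D(0,\tau)$ is a positive absolute constant. For large $p$ we get $T_p(0)=0$, so $T_p$ is finite and $p^{-1/4}$-Lipschitz.

If the coordinates of $x$ are distinct, then taking $H=0$ gives
\[
D(x,\tau)\le\|k_{x,\tau}\|_2\to p^{-1/2}\|\phi\|_2<p^{-1/2}\qquad\text{as }\tau\to0.
\]
Thus $T_p(x)>0$. Next, $E[k_{X,\sigma}]=G_{\mu/\sigma}*\phi*\phi$, and independence gives
\begin{equation}\label{eq:var}
E[D(X,\sigma)^2]\le\|\phi\|_2^2/p\le1/(2p).
\end{equation}
With probability at least $1/2$ we have $D(X,\sigma)\le p^{-1/2}$, and on this event $T_p\ge\sigma$.

For (ii), we may take $\sigma=1$, since $T_p$ is positively homogeneous. For continuous $\varphi$ with compact support, $p^{-1}\sum_i\varphi(X_i)$ has variance $O(1/p)$ and mean tending to $\int\varphi*\phi\,dG$. So, on a common probability space, every subsequence has a further subsequence along which the empirical distribution of the $X_i$ converges vaguely to $G*\phi$ almost surely. Fix such a realization, and fix $\tau_0>\sqrt{1+\gamma(G)}$. We claim that
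\begin{equation}\label{eq:sep}
\liminf_p\inf_{\tau\ge\tau_0}D(X,\tau)>0.
\end{equation}

Otherwise, along a subsequence, there are $\tau_p\to\tau\in[\tau_0,\infty]$ and $H_p$ such that $\|k_{X,\tau_p}-H_p*\phi*\phi\|_2\to0$. By Helly's theorem, we may assume that $H_p\to H$ vaguely and that the empirical distribution of the $X_i/\tau_p$ converges vaguely to some $Q$. The convolutions converge pointwise, so Fatou's lemma gives $Q*\phi=H*\phi*\phi$. Taking Fourier transforms, we obtain $Q=H*\phi$.

If $\tau=\infty$, then $Q(\{0\})\ge G(\R)>0$, which is impossible because $Q$ has a density. If $\tau<\infty$, then $G*\phi=H'*{\rm N}(0,\tau^2)$, where $H'$ is $H$ dilated by $\tau$. This gives $G=H'*{\rm N}(0,\tau^2-1)$, contrary to the choice of $\tau_0$. Thus \eqref{eq:sep} holds. The terms with $\tau\ge\tau_0$ in \eqref{eq:T} are then eventually negative, and $T_p\le\tau_0(1+p^{-1/4})$. This proves (ii).

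For (iii), the upper bound follows from (ii), since $G_{\mu/\sigma}\to G$ almost surely. Let $g\ge0$ be any number with $G=H*{\rm N}(0,g)$, and put $\tau=\sigma\sqrt{1+g}$. The $X_i/\tau$ are independent draws from a normal location mixture with unit variance. As in \eqref{eq:var}, $D(X,\tau)=O_P(p^{-1/2})$, so $T_p/\tau\ge1-o_P(1)$. Now take the supremum over $g$. \qed

\pf{Proof of Theorem \ref{thm:iso}} The variable $S=T(X)/\sigma$ is an $L$-Lipschitz function of $(X-\mu)/\sigma$. If $P(S<1)=0$, then \eqref{eq:iso} is just \eqref{eq:risk}. Otherwise, since $h(\cdot,d)$ is nondecreasing, Lemma \ref{lem:iso} gives
\[
E[r(1/S,d)\mid S<1]\le E[h(1-S,d)\mid S<1]\le\bar r(L,d).
\]
Together with \eqref{eq:risk}, this proves \eqref{eq:iso}. The remaining assertions follow because $P(T\ge\sigma)\ge1/2$. \qed

\pf{Proof of Theorem \ref{thm:main}} Rescaling the data preserves minimaxity, so in (i) we may take $\sigma=1$. Lemma \ref{lem:reduce} then gives $R((\mu,1),\delta)\ge r(1,d)\ge\kappa$.

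For (ii), we give a construction for an arbitrary $d\in\D$. By Lemma \ref{lem:reg}, we can let $\ep_p\to0$ so slowly that, for all large $p$,
\[
\bar r(p^{-1/4},d_{[\ep_p]})\le\min\{r_0,\ r(1,d_{[\ep_p]})+\ep_p\}.
\]
Use the procedure $(d_{[\ep_p]})^{T_p}$ for large $p$, and $d_0$ for the finitely many remaining dimensions. These procedures are minimax by Theorem \ref{thm:iso} and Proposition \ref{prp:T}(i). By Lemma \ref{lem:compact}(ii), each can be replaced by an admissible procedure $\delta_p$ whose risk is nowhere larger. From \eqref{eq:iso} and Lemma \ref{lem:reg}, for large $p$ and all $(\mu,\sigma)$,
\begin{equation}\label{eq:oracle}
R((\mu,\sigma),\delta_p)\le E[r(\min(\sigma/T_p,1),d)]+(2r_0+1)\ep_p.
\end{equation}

Now take $d=\dopt$. Along a sequence as in the statement, $\min(\sigma/T_p,1)\to1$ in probability by Proposition \ref{prp:T}(ii). The function $r(\cdot,\dopt)$ is bounded by $r_0$ on $(0,1]$ and is continuous there by Lemma \ref{lem:cont}. Hence the right-hand side of \eqref{eq:oracle} tends to $\kappa$, and part (i) gives the matching lower bound. \qed

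\pf{Proof of Corollary \ref{cor:classes}} If the convergence were not uniform, the risk would stay away from $\kappa$ along some sequence of points in the set. By Helly's theorem, we may assume that $G_{\mu/\sigma}\to G$ vaguely. In case (i), $G$ is a probability measure on $[-A,A]$. In case (ii), $G(\{0\})\ge a$. In case (iii), $G$ is supported on $[0,\infty)$ and $G([0,A])\ge a$. In each case $G\ne0$ and $\gamma(G)=0$, which contradicts Theorem \ref{thm:main}. \qed

\pf{Proof of Theorem \ref{thm:profile}} For sufficiency, average \eqref{eq:oracle} over $\mu$, and apply Proposition \ref{prp:T}(iii) and Lemma \ref{lem:cont}.

For necessity, let $\delta_p$ attain $\Psi$. Let $d_p\in\D$ be the rule given by Lemma \ref{lem:reduce} with $\mu_0=0$. For $g\ge0$ and $s=(1+g)^{-1/2}$, we have $s^2g=1-s^2$, so that lemma gives
\[
r(s,d_p)\le B({\rm N}(0,g),s,\delta_p).
\]
Since $\gamma({\rm N}(0,g))=g$, it follows that $\limsup_pr(s,d_p)\le\min\{r_0,\Psi(g)\}$. Lemma \ref{lem:compact}(i) provides a single rule $d$ with the same bound for all $g$. \qed

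\pf{Proof of Theorem \ref{thm:models}} Write $n=n_1$. We have $\hat\sigma^2=d^T$ for
\[
d(v)=\max\{v/(2n),\min(v/n,1)\},\qquad T(x)=\min_{j\in J}\dist(x,A_j)/\sqrt{\nu_j}.
\]
The set $J$ is finite, and $m_j<p$ for $j\in J$. Thus $T$ is positive almost everywhere and $\sqrt{2/p}$-Lipschitz.

Let $\zeta=(X-\mu)/\sigma$, and let $\Pi_j$ be the projection onto the linear span of $A_j-\mu$, which has dimension at most $m_j+1$. Then
\[
\dist^2(X,A_j)/\sigma^2\ge\|\zeta\|^2-\|\Pi_j\zeta\|^2.
\]
By Laurent and Massart (2000, Lemma 1), each of the events $\{\chi^2(k)<k-2\sqrt{kx}\}$ and $\{\chi^2(k)>2k+3x\}$ has probability at most $e^{-x}$. Hence, with probability at least $1/2$,
\[
\|\zeta\|^2\ge p-2\sqrt{p\log4}\quad\text{and}\quad\|\Pi_j\zeta\|^2\le2(m_j+1)+3(\ell_j+\log4)\ \text{ for all }j.
\]
On this event $T\ge\sigma$. So $T$ is a $\sqrt{2/p}$-bound.

Let $Y\sim\chi^2(n)/n$ and $y_t=\max\{Y/2,\min(Y,t^2)\}$. Then $r(1/t,d)=E[\lambda(y_t)]$ and $E|Y-1|\le\sqrt{2/n}$. Also, $r_0=\log(n/2)-\psi(n/2)>1/n$, where $\psi$ is the digamma function.

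For $t\ge1$, we have $y_t=Y$ if $Y\le1$, and $1\le y_1\le y_t\le Y$ otherwise. Thus $r(1/t,d)<r_0$. Since $y_t-y_1\le t^2-1$ and $\lambda'\le Y-1$ on $[1,Y]$,
\begin{equation}\label{eq:above}
r(1/t,d)\le r(1,d)+(t^2-1)\sqrt{2/n}.
\end{equation}
For $t\le1$, put $u=\log(y_1/y_t)$. Then $0\le u\le\min(\log2,-2\log t)\le3(1-t)$. Since $y_1\ge\min(Y,1)$,
\[
\lambda(y_t)-\lambda(y_1)=u-y_1(1-e^{-u})\le u(1-Y)_++u^2/2.
\]
Therefore $h(y,d)\le r(1,d)+3y\sqrt{2/n}+9y^2/2$, and
\begin{equation}\label{eq:below}
\bar r(\sqrt{2/p},d)\le r(1,d)+6/\sqrt{np}+9/p.
\end{equation}

Put $\rho(n)=r(1,d)/r_0<1$. As $n\to\infty$, the variable $\lambda(Y)/r_0$ converges in distribution to $Z^2$ and has mean one, so it is uniformly integrable. Moreover, $\lambda(y_1)\le\lambda(Y)$, and $\lambda(y_1)=\lambda(Y)1(Y\le1)$ on $\{Y\le2\}$. Hence $\rho(n)\to1/2$. By continuity, $\sup_{n\ge1}\rho(n)<1$. The right-hand side of \eqref{eq:below} is thus at most $r_0$ when $p/n$ exceeds an absolute constant, and Theorem \ref{thm:iso} gives strict dominance.

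Combining \eqref{eq:iso}, \eqref{eq:above}, and \eqref{eq:below}, we get
\[
R((\mu,\sigma),\hat\sigma^2)/r_0\le\rho(n)+\sqrt{2n}\,E[(T^2/\sigma^2-1)_+]+6\sqrt{n/p}+9n/p.
\]
For $j\in J$, let $b_j=\dist^2(\mu,A_j)/\sigma^2$. The variable $\dist^2(X,A_j)/\sigma^2$ has mean $p-m_j+b_j$ and variance at most $2p+4b_j$. Consequently,
\[
E[(T^2/\sigma^2-1)_+]\le(2/p)\big\{b_j+2m_j+3\ell_j+9\sqrt p+\sqrt{2p+4b_j}\big\}.
\]
Since $\sqrt{2p+4b_j}\le\sqrt{2p}+1+b_j$ and $n\le p$, the stated inequality follows. \qed

\pf{Proof of Proposition \ref{prp:size}} We first prove that $\kappa<r(1,\dtr)$ in (E). For $0<t<1$, let $e_t(v)=\min(cv,t)$ if $cv\le4t$, and let $e_t(v)=1$ otherwise. Then
\[
r(1,e_t)\le E_1[\lambda(cV/4)1(cV\le4t)]\to0\qquad\text{as }t\to0.
\]
Fix $t$ with $r(1,e_t)<r(1,\dtr)$. For $s^2\le t$, compare the losses of $e_t$ and $d_0$, using $\lambda(2y)-\lambda(y)\ge\lambda(2)$ for $y\ge1$. This gives
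\[
r(s,e_t)-r_0\le-\lambda(2)P_s(2t\le cV\le3t)+\lambda(s^{-2})P_s(cV>4t).
\]
Up to powers of $s$, the two probabilities are of order $e^{-t/(cs^2)}$ and $e^{-2t/(cs^2)}$ as $s\to0$. So $r(s,e_t)\le r_0$ on some interval $(0,s_0]$. On $[s_0,1]$, the risks of $e_t$ and $\dtr$ are continuous, and the latter is less than $r_0$. By convexity, $(1-\ep)\dtr+\ep e_t$ belongs to $\D$ for small $\ep>0$, and its risk at $1$ is less than $r(1,\dtr)$.

The uniform integrability argument in the preceding proof gives $r(1,\dtr)/r_0\to1/2$ for both losses. This proves the upper limit in (i).

For the lower limit, write $n=n_1$, and take a sequence along which $\kappa/r_0$ tends to its lower limit $\kappa_\infty$. Put $s^2=\exp(-\theta\sqrt{2/n})$ and $\Theta_n=-\sqrt{n/2}\log\dopt(V)$. Under $\theta=0$, the log-likelihood ratio of $\theta$ to $0$ is
\[
\theta Y_n-\theta^2/2+o_P(1),\qquad Y_n=(n-V)/\sqrt{2n}.
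\]
For both losses, $\lambda(\exp(y\sqrt{2/n}))/r_0\to y^2$ locally uniformly in $y$. The bound $r(1,\dopt)\le r_0$ therefore makes $\Theta_n$ tight. Along a subsequence, $(\Theta_n,Y_n)$ converges in distribution to some $(\Theta,Y)$. By Le Cam's third lemma (van der Vaart (1998, Theorem 6.6)), the limit of $\Theta_n$ under $\theta$ is that of a randomized estimator $\Theta$ based on $Y\sim{\rm N}(\theta,1)$, the same estimator for all $\theta$. Fatou's lemma gives
\[
E_0[\Theta^2]\le\kappa_\infty,\qquad E_\theta[(\Theta-\theta)^2]\le1\quad\text{for }\theta\ge0.
\]

By the identity of Brown (1971), a finite prior measure with marginal density $m$ has Bayes risk equal to its total mass minus $I(m)=\int(m')^2/m$. Take a unit mass at $0$ plus the density $ae^{-\ep(\theta-b)}$ on $[b,\infty)$, where $a=0.4$ and $b=1.25$. The last display then yields $\kappa_\infty\ge1-I(m_\ep)$, where
\[
m_\ep=\phi+ak_\ep,\qquad k_\ep(x)=\int_b^\infty e^{-\ep(\theta-b)}\phi(x-\theta)\,d\theta.
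\]
With $u(x)=a\phi(x-b)-x\phi(x)$, we have $m_\ep'=u-a\ep k_\ep$ and $\int(a\ep k_\ep)^2/m_\ep\le a\ep$. Also, $m_\ep$ increases to $m=\phi+a\Phi(\cdot-b)$ as $\ep\to0$, and $\int u^2/\phi<\infty$. The triangle inequality and dominated convergence give
\[
\kappa_\infty\ge1-\int u^2/m.
\]
On $(-\infty,0]$ we use $m\ge\phi$. On $[0,\infty)$ we use $m\ge0.2$, which holds because $\phi(b)+a\Phi(-b)>0.22$ and $a\Phi(0)=0.2$. Direct integration gives
\begin{align*}
\int_{-\infty}^0\frac{u^2}\phi&=\frac12+2a\{\phi(b)-b\Phi(-b)\}+a^2e^{b^2}\Phi(-2b)<0.546,\\
\int_0^\infty u^2&=\frac{a^2\Phi(\sqrt2b)}{2\sqrt\pi}+\frac1{8\sqrt\pi}-\frac{ae^{-b^2/4}}{2\pi}\big\{e^{-b^2/4}+b\sqrt\pi\,\Phi(b/\sqrt2)\big\}<0.0074.
\end{align*}
Thus $\kappa_\infty\ge1-0.546-0.037>0.41$.

For (ii), the bound $\kappa\le1$ follows from Proposition \ref{prp:tr}. Setting $\eta=1$ in \eqref{eq:bayes}, we find
\[
r_0=K((n_1+n_2)/2)-K(n_1/2),\qquad K(k)=k\psi(k)-k-\log\Gamma(k).
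\]
By Stirling's formula, $K(k)=\frac12\log k+O(1)$ as $k\to\infty$. \qed

\end{document}
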